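\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bochner's inequality in synthetic Lorentzian spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the synthetic strong energy condition, that is, the entropic timelike curvature-dimension condition $TCD^e_q(0,N)$, is equivalent to a weak Bochner inequality for the elliptic $p$-d'Alembertian, together with a Lorentzian counterpart of the Sobolev-to-Lipschitz property. For $K=0$, this answers a question raised by Cavalletti--Mondino and by Beran et al. Neither nonbranching nor infinitesimal Minkowskianity is assumed. The proof goes through a third equivalent condition, a sharp commutation inequality between the Hopf--Lax formula and a nonlinear heat flow on time functions. As an application, we obtain a Lorentzian Bakry--Ledoux gradient estimate.
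\end{abstract}

\tableofcontents

\section{Introduction}

Bochner's formula is the main link between Ricci curvature and analysis. On a Riemannian manifold of dimension at most $N$, the bound $\Ric\geq K$ is equivalent to
\begin{equation}\label{riem}
\tfrac12\Delta|\nabla u|^2\geq\langle\nabla u,\nabla\Delta u\rangle+K|\nabla u|^2+\tfrac1N(\Delta u)^2
\end{equation}
for all smooth $u$, and Bakry--\'Emery \cite{BE} turned such inequalities into a definition. The synthetic theory of Lott--Villani and Sturm \cite{LV,St} starts instead from convexity of the entropy along optimal transport. The first description is Eulerian and the second is Lagrangian.

That they agree on nonsmooth spaces was proved by Ambrosio--Gigli--Savar\'e \cite{AGS} for $N=\infty$, and by Erbar--Kuwada--Sturm \cite{EKS} and Ambrosio--Mondino--Savar\'e \cite{AMS} for finite $N$. For infinitesimally Hilbertian spaces with suitable volume growth, the curvature-dimension condition is equivalent to a weak form of \eqref{riem} together with the Sobolev-to-Lipschitz property. Much of the analysis of $RCD$ spaces rests on this theorem.

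In Lorentzian signature, the Lagrangian side is well developed. McCann \cite{Mc20} and Mondino--Suhr \cite{MS} characterized timelike Ricci bounds by entropy convexity. Cavalletti--Mondino \cite{CM} used this to define the condition $TCD^e_q(K,N)$ on the Lorentzian length spaces of Kunzinger--S\"amann \cite{KS}. Under nonbranching assumptions, needle decomposition converts synthetic curvature bounds into Raychaudhuri inequalities along transport rays; see \cite{CM,BM} and the recent work of Akdemir \cite{Ak}. Along these lines, Braun \cite{BrE} related the timelike curvature-dimension condition to a Bochner-type inequality for Lorentz distance functions on essentially nonbranching spacetimes.

The Eulerian side meets an obstacle at once: the wave operator has no maximum principle, and the Hessian term in its Bochner formula has no sign. Beran et al.\ \cite{Oct} proposed an elliptic replacement. Fix $q\in(0,1)$ and its conjugate exponent $p=q/(q-1)<0$. On future timelike covectors, the Hamiltonian $H(\omega)=|\omega|^p/p$ is concave. For a smooth function $u$ with future timelike differential, put
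\[
\nabla u:=DH(du),\qquad \Box u:=-\operatorname{div}\nabla u,\qquad L_u\zeta:=-\operatorname{div}\big(D^2H(du)\,d\zeta\big).
\]
Then $\Box$ is the $p$-d'Alembertian and $L_u$ is its linearization. The Bochner--Ohta identity \cite{Oh,MS,Quin} reads
\[
d\Box u(\nabla u)-L_uH(du)=\operatorname{tr}\big[(D^2H\operatorname{Hess}u)^2\big]+\Ric(\nabla u,\nabla u).
\]
Since $D^2H$ is definite, the strong energy condition in dimension at most $N$ gives
\begin{equation}\label{smooth}
L_uH(du)\leq d\Box u(\nabla u)-\tfrac1N(\Box u)^2.
\end{equation}
Testing against $\zeta\geq0$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{weak}
\int H(du)\,L_u\zeta\,d\m\leq\int\zeta\,d\Box u(\nabla u)\,d\m-\frac{\big(\int\zeta\,\Box u\,d\m\big)^2}{N\int\zeta\,d\m}.
\end{equation}
Concentrating $\zeta$ at a point gives back \eqref{smooth}. Every term of \eqref{weak} has a meaning on a nonsmooth spacetime, and we call the resulting condition $BE_p(0,N)$; see Definition \ref{defBE}.

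It is asked in \cite{CMrev} and \cite{Oct} whether timelike curvature-dimension conditions can be reformulated as a Bochner inequality, at least on infinitesimally Minkowskian spacetimes. We show that this is so for the strong energy condition.

As in positive signature, Bochner's inequality only sees the Sobolev calculus, so it must be paired with a property that recovers the geometry from that calculus. We use \emph{Hamilton--Jacobi regularity} (Definition \ref{defHJ}), which says that the Hopf--Lax formula solves the Hamilton--Jacobi equation and gives its least supersolution. Below, a \emph{domain} is an open, relatively compact, causally convex set, and $P_t$ is the flow of $\partial_tu=\Box u$ on it.

\begin{theorem}[Equivalence with Bochner's inequality]\label{main}
Let $(X,d,\m,\ell)$ be a measured globally hyperbolic Lorentzian length space, and let $q\in(0,1)$, $p=q/(q-1)$ and $N\in(1,\infty)$. The following are equivalent.
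\begin{enumerate}
\item[(a)] The spacetime satisfies $TCD^e_q(0,N)$.
\item[(b)] The spacetime is Hamilton--Jacobi regular and satisfies $BE_p(0,N)$.
\item[(c)] The spacetime is Hamilton--Jacobi regular, and in every domain the following holds for all $h>0$ and $t_0,t_1\geq0$. If $f_0,f_1$ are bounded causal functions with
\[
f_1(y)-f_0(x)\geq\frac{h^{1-q}}q\,\ell(x,y)^q\qquad\text{for all }x\ll y,
\]
then
\[
P_{t_1}f_1(y)-P_{t_0}f_0(x)\geq\frac{h^{1-q}}q\,\ell(x,y)^q-\frac Nh\big(\sqrt{t_1}-\sqrt{t_0}\big)^2\qquad\text{for all }x\ll y.
\]
\end{enumerate}
\end{theorem}

The theorem needs neither infinitesimal Minkowskianity nor any nonbranching assumption. Hamilton--Jacobi regularity is qualitative, and holds under a lower curvature bound of any size (Remark \ref{anyK}). We do not prove the equivalence for $K\neq0$. The additional term would be $K|du|^{2p-2}$, which is not a multiple of $H(du)$, and our argument does not control it.

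The Riemannian proofs use a linear heat flow that is also the gradient flow of the entropy. Our flow has neither property, so the strategy is different.

We first prove (c) for the resolvent of $\Box$, by a two-point maximum principle in which the two points are replaced by the marginals of a penalized transport problem. Differentiating gives Bochner's inequality, and integrating gives the estimate back. The only second-order information needed in these two steps is that the resolvent is the gradient of a convex function. Finally, (c) gives a sharp exponential estimate for the Hopf--Lax formula. We apply it to one function forward and backward in time, and the unknown heat flow cancels. What remains is the dual form of entropy convexity.

Several ingredients have Riemannian precedents. Condition (c) is modelled on the commutation inequalities of Bakry--Gentil--Ledoux \cite{BGL} and the space-time estimates of Kuwada \cite{Ku}. Two-point maximum principles were developed by Andrews--Clutterbuck \cite{AC}, and Mondino--Semola \cite{MoSe} showed that the Hopf--Lax formula propagates Laplacian bounds on $RCD$ spaces. The exponential estimate is in the spirit of Bobkov--Gentil--Ledoux \cite{BoGL}.

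Section 2 contains the definitions. Section 3 constructs transport plans by Kantorovich duality, and Section 4 uses them to study the Hamilton--Jacobi equation. Theorem \ref{main} is proved in Section 5, and Section 6 gives applications.

\section{Setup}

\subsection{Lorentzian length spaces}

Throughout, $(X,d,\m,\ell)$ is a measured globally hyperbolic Lorentzian length space with the conventions of \cite{Mc24,Ak}. We use the following properties.

The metric space $(X,d)$ is proper and $\m$ is a Radon measure of full support. The time separation $\ell:X^2\to\{-\infty\}\cup[0,\infty)$ obeys the reverse triangle inequality, and $\ell_+=\max\{\ell,0\}$ is continuous. We write $x\leq y$ if $\ell(x,y)\geq0$ and $x\ll y$ if $\ell(x,y)>0$; the relation $\leq$ is a closed partial order. The sets $I^\pm(x)$ are nonempty, and $J^+(A)\cap J^-(B)$ is compact for compact $A,B$. Any $x\ll y$ are joined by a \emph{timelike geodesic}, meaning a path with $\ell(\g_s,\g_t)=(t-s)\ell(\g_0,\g_1)>0$ for $0\leq s<t\leq1$, and every such path is continuous. The causal reversal of $X$ has the same properties.

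Every compact set lies in a domain $I^+(A)\cap I^-(B)$ with $A,B$ finite. Once a domain $\Omega$ is fixed, functions are defined on $\Omega$ and integrals against $\m$ are taken over $\Omega$. We write $\langle\cdot,\cdot\rangle$ for the product of $L^2=L^2(\Omega,\m)$, and $D$ for the maximum of $\ell$ on $\overline\Omega\times\overline\Omega$.

Continuous nondecreasing functions separate the points of $\overline\Omega$ \cite{Na}. Take a weighted sum of a countable separating family and add $y\mapsto\max_{x\in\overline\Omega}\ell_+(x,y)$. This gives $\vartheta\in C(\overline\Omega)$ with
\begin{equation}\label{theta}
\vartheta(y)-\vartheta(x)\geq\ell(x,y)\quad\text{and}\quad\vartheta(y)>\vartheta(x)\qquad\text{whenever }x\leq y,\ x\neq y.
\end{equation}

\subsection{Lorentzian optimal transport}

For $s>0$, let $c_s(x,y):=s^{1-q}\ell(x,y)^q/q$ if $x\leq y$, and $c_s(x,y):=-\infty$ otherwise. Put $\bar c_s:=s^{1-q}D^q/q$. By concavity,
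\begin{equation}\label{triangle}
c_s(x,z)+c_t(z,y)\leq c_{s+t}(x,y).
\end{equation}
For compactly supported probability measures, $\mathcal C_s(\mu_0,\mu_1)$ is the maximal integral of $c_s$ over their couplings. The optimal couplings do not depend on $s$.

A causally coupled pair $(\mu_0,\mu_1)$ is \emph{strongly timelike $q$-dualisable} if there is a measurable $\ell^q$-cyclically monotone set $\Gamma\subset\{\ell>0\}$ such that a causal coupling is optimal exactly when it is concentrated on $\Gamma$. This holds if $\spt\mu_0\times\spt\mu_1\subset\{\ell>0\}$ \cite[Corollary 2.29]{CM}. An \emph{optimal dynamical plan} is a probability measure $\pi$ on timelike geodesics whose endpoints form an optimal coupling. We denote the law of $\g_t$ by $\mu_t$.

Let $\Ent(\rho\m):=\int\rho\log\rho\,d\m$, with $\Ent:=+\infty$ on measures that are not absolutely continuous, and let $U_N:=\exp(-\Ent/N)$. We will often use Gibbs' inequality
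\begin{equation}\label{gibbs}
\int\chi\,d\mu\leq\Ent(\mu)+\log\int e^\chi\,d\m.
\end{equation}

\begin{definition}
The spacetime satisfies $TCD^e_q(0,N)$ if every strongly timelike $q$-dualisable pair of compactly supported measures of finite entropy admits an optimal dynamical plan with
\begin{equation}\label{tcd}
U_N(\mu_t)\geq(1-t)U_N(\mu_0)+tU_N(\mu_1),\qquad t\in[0,1].
\end{equation}
\end{definition}

This is the weak version of the condition of \cite{CM}; see Remark \ref{full} for more general pairs. It is invariant under causal reversal. We need the following result of Braun \cite{BrG}, which does not assume nonbranching.

\begin{theorem}[Good geodesics]\label{good}
Assume $TCD^e_q(0,N)$. If such a pair has bounded densities, then the plan in \eqref{tcd} can be chosen so that the densities of $\mu_t$ are bounded uniformly in $t$.
\end{theorem}

\subsection{Causal functions and the $p$-d'Alembertian}

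Fix a domain $\Omega$. A Borel function $u:\Omega\to\R$ is \emph{causal} if it is nondecreasing for $\leq$. It is \emph{$\alpha$-steep}, for $\alpha>0$, if moreover $u(y)-u(x)\geq\alpha\ell(x,y)$ whenever $x\ll y$. We put
\[
u_-(x):=\sup_{I^-(x)\cap\Omega}u,\qquad u_+(x):=\inf_{I^+(x)\cap\Omega}u.
\]

We recall the calculus of \cite{Oct}. A \emph{test plan} is a probability measure $\pi$ on continuous causal curves in $\Omega$ with $\mu_t\leq C\m$ for all $t$. (Curves with jumps are also allowed in \cite{Oct}. Our proofs apply to either convention.) For such a plan, the density of $\mu_t$ is weak-$*$ continuous in $t$. Also $G(\g_t)\to G(\g_0)$ in $L^1(\pi)$ as $t\downarrow0$ for every $G\in L^1$, by approximation with continuous functions.

The speed $|\dot\g_t|$ is the common limit of $\ell(\g_t,\g_{t+h})/h$ and $\ell(\g_{t-h},\g_t)/h$, which exists for a.e.\ $t$. The \emph{maximal weak subslope} $|du|$ is the $\m$-a.e.\ largest function $G:\Omega\to[0,\infty]$ such that
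\begin{equation}\label{subslope}
(u\circ\g)'(t)\geq G(\g_t)|\dot\g_t|\qquad\text{for $\pi$-a.e.\ $\g$ and a.e.\ $t$},
\end{equation}
for every test plan $\pi$. By restricting plans, one sees that \eqref{subslope} is equivalent to its integrated form
\[
\int[u(\g_1)-u(\g_0)]\,d\pi\geq\iint G(\g_t)|\dot\g_t|\,dt\,d\pi .
\]
We set $H(du):=|du|^p/p\in[-\infty,0]$. The Fenchel inequality is
\begin{equation}\label{fenchel}
\sigma|du|\geq H(du)+\sigma^q/q,\qquad\sigma>0,
\end{equation}
with equality if $|du|=\sigma^{q-1}$.

\begin{lemma}\label{calc}
Let $u,v,u_n$ be causal.
\begin{enumerate}
\item[(S1)] $|d(au+bv+c)|\geq a|du|+b|dv|$ for $a,b\geq0$ and $c\in\R$.
\item[(S2)] $|du|=|dv|$ a.e.\ on $\{u=v\}$.
\item[(S3)] Suppose that $\liminf(u(y)-u(x))/\ell(x,y)\geq a$ as $\ell(x,y)\downarrow0$, for each $x$ in a measurable set $A$. Then $|du|\geq a$ a.e.\ on $A$. The same holds for backward difference quotients.
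\item[(S4)] If $u_n\to u$ in $L^2$, and $0\leq k_n\to k$ in measure with $k$ bounded, then
\[
\limsup_n\int k_nH(du_n)\,d\m\leq\int kH(du)\,d\m.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (S1)--(S3) follow from \eqref{subslope}. For (S2), recall that two monotone functions have the same derivative a.e.\ on the set where they agree.

For (S4), Egorov's theorem and the sign of $H$ reduce us to $k_n=k$. Let $G$ be a weak $L^2$ limit of $\min\{|du_n|,M\}$ along a subsequence realizing the $\limsup$. The integrated form of \eqref{subslope} passes to the limit by Mazur's and Fatou's lemmas, so $G\leq|du|$. The concave functional $G\mapsto\int kG^p/p\,d\m$ is weakly upper semicontinuous, and the truncation changes $H$ by at most $M^p/|p|$. Let $M\to\infty$.
\end{proof}

By (S4), $H(du_r)$ depends measurably on $r$ along continuous curves of finite energy. Here the \emph{energy} of $u\in L^2$ is
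\[
\E(u):=-\int H(du)\,d\m
\]
if $u$ has a causal representative, and $\E(u):=+\infty$ otherwise. It is convex by (S1) and lower semicontinuous by (S4). It is finite on bounded steep functions, so every bounded causal $f$ is a uniform limit of the finite energy functions $f+\delta\vartheta$.

The \emph{$p$-d'Alembertian} is the possibly multivalued operator $\Box:=-\partial\E$. Thus $g\in\Box u$ means that $\E(u)<\infty$, $g\in L^2$, and
\begin{equation}\label{subdiff}
\E(v)\geq\E(u)-\langle g,v-u\rangle\qquad\text{for all }v\in L^2.
\end{equation}
This encodes the natural boundary condition on $\Omega$. Since $\E$ ignores constants, $\int g\,d\m=0$. Causal reversal replaces $(u,g)$ by $(-u,-g)$.

The \emph{resolvent} $J_\tau f$ is the minimizer of $\tau\E(u)+\frac12\|u-f\|_2^2$, and $J_0f:=f$. Equivalently, $u=J_\tau f$ if and only if $u=f+\tau g$ for some $g\in\Box u$. The \emph{heat flow} is $P_tf:=\lim_nJ_{t/n}^nf$. We use the following standard facts \cite{Bre}.

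The maps $J_\tau$ and $P_t$ are $L^2$ contractions, and tend to the identity on bounded causal functions as $\tau,t\downarrow0$. If $\E(f)<\infty$, then $P_tf$ is absolutely continuous in $t$, with $\partial_tP_tf\in\Box P_tf$ for a.e.\ $t$. The function
\begin{equation}\label{W}
W_\tau(f):=\max_u\Big[\langle f,u\rangle-\tfrac12\|u\|_2^2-\tau\E(u)\Big]
\end{equation}
is $C^1$ on $(0,\infty)\times L^2$, with gradient $J_\tau f$ in $f$ and derivative $-\E(J_\tau f)$ in $\tau$.

By (S2), we have $\E(u\wedge v)+\E(u\vee v)=\E(u)+\E(v)$. Hence $J_\tau$ and $P_t$ preserve order. They also commute with the addition of constants, so they contract the sup norm of differences. Note that constants have infinite energy, so it is not yet clear that they preserve boundedness.

\begin{lemma}\label{kato}
Let $u,v$ be bounded and causal, and let $g\in\Box u$. If $B(r)=r_+^2$ or $B(r)=e^{r/\eps}$, then
\[
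\int B(u-v)\,g\,d\m\leq\int B'(u-v)\big[H(du)-H(dv)\big]\,d\m.
\]
\end{lemma}

\begin{proof}
Use $u\wedge(v+a)$ as a competitor in \eqref{subdiff}. By (S2),
\[
\int(u-v-a)_+\,g\,d\m\leq\int_{\{u-v>a\}}\big[H(du)-H(dv)\big]\,d\m.
\]
Now integrate against $B''(a)\,da$.
\end{proof}

\subsection{The Hopf--Lax formula}

For causal $f_0,f_1$, write $f_0\prec_sf_1$ if
\[
f_1(y)-f_0(x)\geq c_s(x,y)\qquad\text{for all $x\ll y$ in $\Omega$}.
\]
It suffices to check this for $x,y$ outside a null set, since we may move $x$ slightly to the future and $y$ slightly to the past. The relation therefore depends only on $\m$-classes, and is closed under $L^2$ convergence. It is equivalent to $Q_sf_0\leq f_1$ a.e., where
\[
Q_sf(y):=\sup_{x\in I^-(y)\cap\Omega}\big[f(x)+c_s(x,y)\big],\qquad Q^-_sf(x):=\inf_{y\in I^+(x)\cap\Omega}\big[f(y)-c_s(x,y)\big].
\]
For the same reason, $\liminf Q_sf_n\geq Q_sf$ whenever $\liminf f_n\geq f$ a.e. By \eqref{fenchel},
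\begin{equation}\label{steep}
f\text{ is $\alpha$-steep}\quad\Longleftrightarrow\quad f\prec_sf+s\alpha^p/|p|\ \text{ for all }s>0.
\end{equation}

\begin{lemma}\label{HL}
Let $f$ be bounded and causal. Then $Q_sf$ is steep, and $f_-\leq Q_sf\leq f_-+\bar c_s$. The curve $s\mapsto Q_sf$ is locally Lipschitz on $(0,\infty)$ for the sup norm, and
\[
\partial_sQ_sf+H(dQ_sf)\geq0\qquad\text{a.e.}
\]
If $f=f_-$ a.e., then for every bounded $k\geq0$,
\begin{equation}\label{lower}
\liminf_{h\downarrow0}\int k\,\frac{Q_hf-f}h\,d\m\geq-\int kH(df)\,d\m.
\end{equation}
\end{lemma}

\begin{proof}
The bounds are immediate. The function $Q_sf(y)$ is convex and uniformly Lipschitz in $s^{1-q}$, so it has a right derivative $\partial_s^+Q_sf(y)$.

Let $l\leq D$ be a limit of $\ell(x_n,y)$ along a maximizing sequence for $Q_sf(y)$. Testing with $x_n$ gives $\partial_s^+Q_sf(y)\geq(l/s)^q/|p|$. For $y'\gg y$, it also gives
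\[
Q_sf(y')-Q_sf(y)\geq\frac{s^{1-q}}q\big[(l+\ell(y,y'))^q-l^q\big].
\]
Thus $Q_sf$ is $(D/s)^{q-1}$-steep. Its forward lower slope at $y$ is at least $(l/s)^{q-1}\geq(|p|\,\partial_s^+Q_sf(y))^{1/p}$, so (S3) gives the differential inequality. Integrating it over $(0,h)$ and using (S4) gives \eqref{lower}.
\end{proof}

A \emph{supersolution} is a curve $(u_s)$ of bounded causal functions, Lipschitz for the sup norm, with $\partial_su_s+H(du_s)\geq0$ a.e.

\begin{definition}\label{defHJ}
The spacetime is \emph{Hamilton--Jacobi regular} if the following hold in every domain, both for $X$ and for its causal reversal.
\begin{enumerate}
\item[(R1)] For every bounded causal $f$, we have $f=f_-$ a.e.\ and $\partial_sQ_sf+H(dQ_sf)=0$ a.e.
\item[(R2)] Every supersolution satisfies $u_s\prec_{t-s}u_t$ for $s<t$.
\end{enumerate}
\end{definition}

Applied to $u+s\alpha^p/|p|$, property (R2) says that $|du|\geq\alpha$ a.e.\ makes $u$ $\alpha$-steep. This is the Lorentzian Sobolev-to-Lipschitz property.

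\subsection{The Bochner inequality}

We define the linearized operator by differentiating $\Box$ along curves of functions.

\begin{definition}
A \emph{test curve} is a family $(u_r,g_r)$ with $g_r\in\Box u_r$, indexed by a compact interval, such that:
\begin{enumerate}
\item $u_r$ is nondecreasing in $r$, and $\|u_r-u_{r'}\|_\infty+\|g_r-g_{r'}\|_\infty\leq C|r-r'|$;
\item for some $\tau_0>0$, the functions $u_r-\tau_0g_r$ are bounded and have uniformly bounded energy.
\end{enumerate}
Omitting the index $r$, we set
\begin{equation}\label{vertical}
\zeta:=\partial_ru\geq0,\qquad L_u\zeta:=\partial_rg,\qquad dg(\nabla u):=\lim_{\tau\downarrow0}\frac{H(du)-H(d(u-\tau g))}\tau.
\end{equation}
\end{definition}

By concavity, the last quotient decreases as $\tau\downarrow0$. Its limit is a vertical derivative in the sense of \cite{Oct}, and is bounded above by an integrable function.

Test curves are plentiful. Call $(f_r)$ a \emph{curve of data} if it is nondecreasing in $r$, Lipschitz for the sup norm, and consists of bounded functions of uniformly bounded energy. For every $\tau>0$, it gives the test curve $u_r=J_\tau f_r$, $g_r=(u_r-f_r)/\tau$.

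\begin{definition}\label{defBE}
The spacetime satisfies $BE_p(0,N)$ if in every domain, along every test curve and for a.e.\ $r$,
\[
\int H(du)\,L_u\zeta\,d\m\leq\int\zeta\,dg(\nabla u)\,d\m-\frac{\big(\int\zeta g\,d\m\big)^2}{N\int\zeta\,d\m},
\]
where the last term is zero if $\zeta=0$. Equivalently, for every $\lambda\in\R$,
\begin{equation}\label{BElambda}
\int H(du)\,L_u\zeta\,d\m\leq\int\zeta\big[dg(\nabla u)-2\lambda g+N\lambda^2\big]\,d\m.
\end{equation}
\end{definition}

For smooth data and $u_r=u+r\zeta$, this is \eqref{weak}.

\section{Kantorovich duality for a penalized problem}\label{secdual}

In this section and the next, we assume $TCD^e_q(0,N)$ and fix a domain $\Omega$. Our aim is to produce test plans that come with Kantorovich potentials. The first lemma will keep these plans off the light cone.

\begin{lemma}\label{null}
Every bounded causal $f$ satisfies $f_-=f_+$ and $|df|<\infty$ a.e.
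\end{lemma}

\begin{proof}
Let $E=\{f_-<f_+\}\cup\{|df|=\infty\}$. A monotone function has countably many jumps and a finite derivative a.e. Hence, for any test plan of timelike geodesics, $\mu_t(E)=0$ for a.e.\ $t$.

If $\m(E)>0$, choose compact sets $A\subset E$ and $B\subset\Omega$ of positive measure with $A\times B\subset\{\ell>0\}$. Theorem \ref{good} joins their normalized measures by a test plan. By weak-$*$ continuity $\mu_t(A)\to1$ as $t\downarrow0$, a contradiction.
\end{proof}

\begin{proposition}\label{dual}
Let $u_0,u_1$ be bounded Borel functions and $h>0$. Let $\beta_0,\beta_1:\R\to[0,\infty)$ be continuous, nondecreasing and zero on $(-\infty,0]$. Then there are bounded causal functions $\varphi\prec_h\psi$, with
\begin{equation}\label{bounds}
\varphi\geq\inf u_1-\bar c_h,\qquad\psi\leq\max\{\sup u_0+\bar c_h,\ \inf u_1\},
\end{equation}
such that $\rho_0:=\beta_0(u_0-\varphi)$ and $\rho_1:=\beta_1(\psi-u_1)$ have the same integral $Z$.

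If $Z>0$, there is a test plan $\pi$ of timelike geodesics from $\rho_0\m/Z$ to $\rho_1\m/Z$ which satisfies \eqref{tcd} and
\begin{equation}\label{contact}
\psi(\g_1)-\varphi(\g_0)=c_h(\g_0,\g_1)\qquad\text{for $\pi$-a.e.\ }\g.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The potentials.} Let $B_i(r):=\int_0^r\beta_i$. We minimize
\[
\int B_0(u_0-\varphi)\,d\m+\int B_1(\psi-u_1)\,d\m
\]
over the convex set of bounded causal pairs $\varphi\prec_h\psi$. Put $a=\sup u_0$ and $b=\inf u_1$. Replacing a pair by
\[
(\varphi\wedge a)\vee(b-\bar c_h),\qquad(\psi\wedge(a+\bar c_h))\vee b
\]
preserves the constraint and does not increase the functional. Weak compactness in $L^2$ thus gives a minimizer satisfying \eqref{bounds}. For every other admissible pair,
\begin{equation}\label{EL}
\int(\psi'-\psi)\rho_1\,d\m\geq\int(\varphi'-\varphi)\rho_0\,d\m.
\end{equation}
Adding the same constant to both potentials shows that the masses agree. Suppose that $Z>0$, and let $\mu_i=\rho_i\m/Z$.

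\textbf{Step 2: Optimal couplings.} Let $\varphi',\psi'\in C(\overline\Omega)$ satisfy $\psi'(y)-\varphi'(x)\geq c_h(x,y)$ everywhere. The function $\varphi''(x):=\max_{x'\leq x}\varphi'(x')$ is causal, and $\varphi''\geq\varphi'$, $Q_h\varphi''\leq\psi'$. Apply \eqref{EL} to $(\varphi'',Q_h\varphi'')$. Kantorovich duality for upper semicontinuous costs \cite[Theorem 5.10]{Vi} then gives
\[
\mathcal C_h(\mu_0,\mu_1)\geq\int\psi\,d\mu_1-\int\varphi\,d\mu_0.
\]
By Lemma \ref{null}, we may replace $\varphi$ by $\varphi_-$. Then $\psi(y)-\varphi(x)\geq c_h(x,y)$ holds for all $x\leq y$ in $\Omega$. Hence a causal coupling exists, and it is optimal exactly when it is concentrated on the set $\Gamma$ where equality holds.

\textbf{Step 3: No null transport.} Let $(x,y)\in\Gamma$ with $\ell(x,y)=0$. For $y'\gg y$,
\[
\psi(y')\geq\varphi(x)+c_h(x,y')\geq\psi(y)+c_h(y,y').
\]
Since $q<1$, the forward slope of $\psi$ at $y$ is infinite. By (S3) and Lemma \ref{null}, such points $y$ form a null set. Thus all optimal couplings are concentrated on $\Gamma\cap\{\ell>0\}$, which is cyclically monotone. The pair is strongly timelike $q$-dualisable, and Theorem \ref{good} gives the plan. It stays in $\Omega$ by causal convexity.
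\end{proof}

\begin{corollary}\label{backward}
Let $f$ be bounded and causal, let $h,\delta>0$, and let $E\subset\Omega$ have positive measure. There is a test plan of timelike geodesics such that almost surely $\g_1\in E$ and
\[
f(\g_0)+c_h(\g_0,\g_1)\geq Q_hf(\g_1)-\delta,
\]
and such that $\Ent(\mu_t)\leq-\log\m(E)+N\log(1/t)+\delta$ for $t\in(0,1]$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{dual} with $u_0=f$, with $u_1=Q_hf-\delta$ on $E$ and $u_1=\sup f+\bar c_h$ elsewhere, and with
\[
\beta_0(r)=nr_+,\qquad\beta_1(r)=\min\{1,2r_+/\delta\}.
\]
By \eqref{bounds}, $\rho_1\leq1_E$. Hence $\|(f-\varphi_n)_+\|_1\leq\m(E)/n$. Along a subsequence, $\liminf\varphi_n\geq f$ a.e., and so $\liminf\psi_n\geq Q_hf$ a.e. It follows that $Z_n\to\m(E)$.

On the plan, $f(\g_0)>\varphi_n(\g_0)$ and $\psi_n(\g_1)>Q_hf(\g_1)-\delta$, so \eqref{contact} gives the first inequality. The second holds for large $n$, because $\Ent(\mu_1)\leq-\log Z_n$ and $U_N(\mu_t)\geq tU_N(\mu_1)$.
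\end{proof}

\section{Structure of the Hamilton--Jacobi equation}\label{secHJ}

\begin{lemma}\label{chain}
Let $(u_s)_{s\in[s_0,s_1]}$ be a supersolution and put $w_s=\partial_su_s+H(du_s)$. For every test plan of timelike geodesics, parametrized affinely on $[s_0,s_1]$,
\[
\int\big[u_{s_1}(\g_{s_1})-u_{s_0}(\g_{s_0})-c_{s_1-s_0}(\g_{s_0},\g_{s_1})\big]\,d\pi\geq\int_{s_0}^{s_1}\!\!\int w_s\,d\mu_s\,ds.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the speed of $\g$. By \eqref{subslope} and \eqref{fenchel},
\[
\int u_{s+\eta}\,d\mu_{s+\eta}-\int u_s\,d\mu_s\geq\int(u_{s+\eta}-u_s)\,d\mu_{s+\eta}+\int_s^{s+\eta}\!\!\int H(du_s)\,d\mu_r\,dr+\eta\int\frac{\sigma^q}q\,d\pi.
\]
Divide by $\eta$, integrate in $s$ and let $\eta\downarrow0$. The difference quotients of $u$ converge in $L^1(ds\,d\m)$, the function $H(du_s)$ is bounded, and the densities are bounded and weak-$*$ continuous. This gives the claim.
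\end{proof}

\begin{theorem}\label{regular}
A $TCD^e_q(0,N)$ spacetime is Hamilton--Jacobi regular.
\end{theorem}

\begin{proof}
For (R2), let $x\ll y$. Choose compact sets of positive measure in $I^+(x)$ near $x$, and in $I^-(y)$ near $y$, whose product lies in $\{\ell>0\}$. Apply Lemma \ref{chain} to a good geodesic between them. By causality,
\[
u_t(y)-u_s(x)\geq\int c_{t-s}\,d\pi.
\]
Now shrink the two sets to $x$ and $y$.

The first part of (R1) is Lemma \ref{null}. For the second, put $w_r=\partial_rQ_rf+H(dQ_rf)\geq0$ and fix $s>0$. Take the plan of Corollary \ref{backward} with $E=\Omega$ and $h=s$. Apply Lemma \ref{chain} on $[r_0,s]$, and use
\[
Q_{r_0}f(\g_{r_0/s})\geq f(\g_0)+\frac{r_0}s\,c_s(\g_0,\g_1).
\]
Letting $r_0\downarrow0$, we get $\int_0^s\int w_r\,d\mu_{r/s}\,dr\leq\delta$. With $\delta=2^{-n}$, the inner integral therefore tends to zero for a.e.\ $r$. Gibbs' inequality with $\chi=-w_r$ and the entropy bound give
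\[
\int e^{-w_r}\,d\m\geq(r/s)^N\m(\Omega)\qquad\text{for a.e.\ }r<s.
\]
Letting $s\downarrow r$ through rational values, we find that $w_r=0$ a.e. The same arguments apply to the causal reversal.
\end{proof}

\begin{remark}\label{anyK}
So far we have used only good geodesics and a bound $\Ent(\mu_t)\leq\Ent(\mu_1)+\omega(t)$, where $\omega$ is finite on $(0,1]$, depends only on the domain and the curvature parameters, and tends to $0$ as $t\uparrow1$. Both are provided by \cite{BrG} for every $K\in\R$. Thus $TCD^e_q(K,N)$ implies Hamilton--Jacobi regularity for any $K$.
\end{remark}

We also need an upper bound for the initial derivative of the Hopf--Lax formula.

\begin{proposition}\label{initial}
Let $f$ be bounded, and suppose that $f-\delta\vartheta$ is causal for some $\delta>0$. Then, as $h\downarrow0$,
\[
\Big(\frac{Q_hf-f}h+H(df)\Big)_+\longrightarrow0\qquad\text{boundedly and in }L^2.
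\]
\end{proposition}

\begin{proof}
Since $f$ is steep, both $e_h:=(Q_hf-f)/h$ and $G:=-H(df)$ are nonnegative and bounded uniformly in $h$. Suppose that $E_h=\{e_h>G+\eta\}$ has measure at least $\eta>0$ along a sequence $h\downarrow0$.

Take the plan of Corollary \ref{backward} for $E_h$ with error $h^2$. By \eqref{subslope} and \eqref{fenchel}, almost surely
\[
f(\g_1)-f(\g_0)\geq c_h(\g_0,\g_1)-h\int_0^1G(\g_t)\,dt.
\]
Therefore $e_h(\g_1)\leq h+\int_0^1G(\g_t)\,dt$, and
\begin{equation}\label{contra}
\eta\leq h+\int_0^1\!\!\int\big[G(\g_t)-G(\g_1)\big]\,d\pi\,dt.
\end{equation}

On the other hand, $\delta(\vartheta(\g_1)-\vartheta(\g_0))\leq f(\g_1)-f(\g_0)\leq\bar c_h+h^2$. By \eqref{theta} and compactness, $d(\g_t,\g_1)\to0$ uniformly. For each $t>0$, the densities of $\mu_t$ and $\mu_1$ have entropy bounded uniformly in $h$, so they are uniformly integrable. Approximating $G$ boundedly in $L^1$ by functions in $C(\overline\Omega)$, we see that the inner integral in \eqref{contra} tends to zero. This is a contradiction.
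\end{proof}

\section{Equivalence of $TCD^e_q(0,N)$ and Bochner's inequality}

We say that the \emph{resolvent comparison} holds if, in every domain, $J_\tau$ preserves bounded causal functions and
\begin{equation}\label{RC}
f_0\prec_hf_1\quad\Longrightarrow\quad J_{\tau_0}f_0\prec_hJ_{\tau_1}f_1+\kappa,\qquad\kappa:=\frac Nh\big(\sqrt{\tau_1}-\sqrt{\tau_0}\big)^2,
\end{equation}
for all bounded causal $f_0,f_1$, all $h>0$ and all $\tau_0,\tau_1\geq0$. The four implications that prove Theorem \ref{main} occupy one subsection each.

\subsection{$TCD^e_q(0,N)$ implies the resolvent comparison}

\begin{proposition}\label{p1}
Under $TCD^e_q(0,N)$, the resolvent comparison holds.
\end{proposition}

\begin{proof}
Let $u_i=J_{\tau_i}f_i=f_i+\tau_ig_i$, where $g_i\in\Box u_i$ if $\tau_i>0$ and $g_i=0$ otherwise. In Steps 1--3 we assume that $u_0$ and $u_1$ are bounded.

\textbf{Step 1: The two marginals.} Apply Proposition \ref{dual} to $u_0$ and $u_1+\kappa$, with $\beta_0(r)=\beta_1(r)=r_+^2$. If $Z=0$, then $u_0\leq\varphi\prec_h\psi\leq u_1+\kappa$, as required. Suppose that $Z>0$, and put $a_i=\int g_i\,d\mu_i$. Along the plan, $u_0(\g_0)>\varphi(\g_0)$ and $\psi(\g_1)>u_1(\g_1)+\kappa$. By \eqref{contact},
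\[
u_1(\g_1)-u_0(\g_0)+\kappa<c_h(\g_0,\g_1)\leq f_1(\g_1)-f_0(\g_0).
\]
Integrating gives
\begin{equation}\label{violation}
\tau_1a_1-\tau_0a_0<-\kappa.
\end{equation}

\textbf{Step 2: The derivative of the entropy.} We claim that if $\tau_0>0$, then
\begin{equation}\label{entder}
\liminf_{t\downarrow0}\frac{\Ent(\mu_t)-\Ent(\mu_0)}t\geq ha_0.
\end{equation}
Write $R=u_0-\varphi$, $\sigma=\ell(\g_0,\g_1)/h$ and $G=\min\{|du_0|,M\}$. From $\varphi\prec_h\psi$ and \eqref{contact},
\[
\varphi(\g_t)-\varphi(\g_0)\leq\big(1-(1-t)^q\big)\,h\sigma^q/q.
\]
Together with \eqref{subslope}, this gives $R(\g_t)\geq R(\g_0)+t\xi_t$, where
\[
\xi_t:=\frac{h\sigma}t\int_0^tG(\g_s)\,ds-\frac{1-(1-t)^q}{qt}\,h\sigma^q.
\]
We have $|\xi_t|\leq C$ for some $C\geq1$, and $\xi_t\to\xi:=h\sigma G(\g_0)-h\sigma^q$ in $L^1(\pi)$.

Use \eqref{gibbs} for $\mu_t$ with $\chi=\log(R_+^2+t^2)$. Abbreviating $R_0=R(\g_0)>0$, we get
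\[
\frac{\Ent(\mu_t)-\Ent(\mu_0)}t\geq\int\frac1t\log\frac{(R_0+t\xi_t)_+^2+t^2}{R_0^2}\,d\pi-O(t).
\]
The integrand converges in measure to $2\xi/R_0$. It is at least $-4C/R_0$ where $R_0\geq2Ct$, and at least $-4C\log(2C)/R_0$ elsewhere. Since $\mu_0=R_+^2\m/Z$, the function $1/R_0$ is $\pi$-integrable. Apply Fatou's lemma, let $M\to\infty$, and use \eqref{fenchel} with $1/q-1=1/|p|$. The left side of \eqref{entder} is then at least
\[
\int\frac{2h}{R_0}\Big[H(du_0)(\g_0)+\frac{\sigma^q}{|p|}\Big]\,d\pi.
\]

For $x\ll\g_0$ we have $\varphi(x)\leq\psi(\g_1)-c_h(x,\g_1)$. By \eqref{contact} and the reverse triangle inequality, the backward lower slope of $\varphi$ at $\g_0$ is at least $\sigma^{q-1}$. So (S3) gives $\sigma^q/|p|\geq-H(d\varphi)(\g_0)$ almost surely. By Lemma \ref{kato}, the last integral is at least
\[
\frac hZ\int2R_+\big[H(du_0)-H(d\varphi)\big]\,d\m\geq\frac hZ\int R_+^2\,g_0\,d\m=ha_0.
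\]
This proves \eqref{entder}.

\textbf{Step 3: The curvature condition.} Put $\theta=U_N(\mu_1)/U_N(\mu_0)$. By \eqref{tcd},
\[
\Ent(\mu_t)\leq\Ent(\mu_0)-N\log(1-t+t\theta).
\]
Hence $ha_0\leq N(1-\theta)$ if $\tau_0>0$. By causal reversal, $ha_1\geq N(1/\theta-1)$ if $\tau_1>0$. In all cases,
\[
h(\tau_1a_1-\tau_0a_0)\geq N\Big(\frac{\tau_1}\theta+\tau_0\theta-\tau_0-\tau_1\Big)\geq-N\big(\sqrt{\tau_1}-\sqrt{\tau_0}\big)^2.
\]
This contradicts \eqref{violation}.

\textbf{Step 4: Boundedness.} Let $f$ be bounded and causal. For large $M$, let $u^M$ minimize $\tau\E(u)+\frac12\|u-f\|_2^2$ subject to $|u|\leq M$. Then $g=(u^M-f)/\tau$ satisfies \eqref{subdiff} for competitors obeying the constraint.

Repeat Steps 1--3 with $u_0=u^M$, $\tau_0=\tau$, $\tau_1=0$ and $f_1=Q_1f$. The only competitors used are $u^M\wedge(\varphi+a)$ with $a\geq0$. By \eqref{bounds}, they obey the constraint once $M\geq\|f\|_\infty+\bar c_1$. Thus $u^M\leq Q_1f+N\tau$. By causal reversal, $u^M\geq Q_1^-f-N\tau$.

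For large $M$ the constraint is therefore inactive, and by convexity $u^M$ is a minimizer among all bounded functions. Any $v$ of finite energy is approximated in $L^2$ and in energy by the bounded functions $(v\wedge(\vartheta+n))\vee(\vartheta-n)$, by (S2). Hence $u^M=J_\tau f$.
\end{proof}

\subsection{The resolvent comparison implies Bochner's inequality}

The next lemma replaces the symmetry of the linearized operator.

\begin{lemma}\label{sym}
Let $(f_r)_{r\in I}$ be a Lipschitz curve in $L^2$ and let $G\in L^2(I;L^2)$. Then
\[
\lim_{h\to0}\int_I\Big\langle\partial_rf_r,\frac{J_\tau(f_r+hG_r)-J_\tau f_r}h\Big\rangle\,dr=\int_I\langle G_r,\partial_rJ_\tau f_r\rangle\,dr.
\]
\end{lemma}

\begin{proof}
Both integrals are Lipschitz in $G$, uniformly in $h$. We may therefore take $G$ of class $C^1$ with compact support in the interior of $I$. As $J_\tau$ is the gradient of $W_\tau$, the quantity
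\[
\int_I\big\langle\partial_r(f+hG),J_\tau(f+hG)\big\rangle\,dr
\]
does not depend on $h$. So the integral on the left equals $-\int_I\langle\partial_rG,J_\tau(f+hG)\rangle\,dr$. Let $h\to0$ and integrate by parts.
\end{proof}

For a curve of data $(f_r)$, write $u=J_\tau f$, $g=(u-f)/\tau$, $k=\partial_rf$ and $\zeta=\partial_ru$. Then $k=\zeta-\tau L_u\zeta$ and $\int k\,d\m=\int\zeta\,d\m$. We will pass in both directions through the inequality
\begin{equation}\label{GE}
\iint kH(du)\,d\m\,dr\geq\iint\zeta\big[H(df)+\tau(2\lambda g-N\lambda^2)\big]\,d\m\,dr,\qquad\lambda\in\R.
\end{equation}

\begin{proposition}\label{p2}
A $TCD^e_q(0,N)$ spacetime satisfies $BE_p(0,N)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Proof of \eqref{GE} for strictly causal data.} Suppose that every $f_r-\delta\vartheta$ is causal. Put $\tau_h=\tau(1-\lambda h)^2$. By Proposition \ref{p1},
\[
Q_hu\leq J_{\tau_h}Q_hf+N\tau\lambda^2h.
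\]
Let $g^h=(J_{\tau_h}Q_hf-Q_hf)/\tau_h$, which tends to $g$ in $L^2$. We have
\[
J_{\tau_h}Q_hf=J_\tau\big(Q_hf+(\tau_h-\tau)g^h\big).
\]
Now $J_\tau$ is order preserving and contracts $L^2$. So Proposition \ref{initial} gives
\[
Q_hu\leq J_\tau(f+hG)+N\tau\lambda^2h+o(h),\qquad G:=-H(df)-2\lambda\tau g,
\]
where the error is measured in $L^2(dr\,d\m)$. Subtract $u$, multiply by $k/h\geq0$ and integrate. Using \eqref{lower} and Fatou's lemma on the left, and Lemma \ref{sym} on the right, we obtain
\[
-\iint kH(du)\leq\iint\zeta G+N\tau\lambda^2\iint k.
\]
This is \eqref{GE}.

\textbf{Step 2: General data.} Apply Step 1 to $f^\delta=f+\delta\vartheta$. The function $k$ is unchanged and $H(df^\delta)\geq H(df)$. As $\delta\downarrow0$, the functions $u^\delta,g^\delta$ converge uniformly to $u,g$, and $\zeta^\delta\geq0$ converges weak-$*$ to $\zeta$. By (S4) and Fatou's lemma, \eqref{GE} passes to the limit.

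\textbf{Step 3: The limit $\tau\downarrow0$.} Let $(u_r,g_r)$ be a test curve. By Proposition \ref{p1}, $u_r=J_{\tau_0}(u_r-\tau_0g_r)$ is bounded, and its energy is at most that of $u_r-\tau_0g_r$. Fix $\delta>0$. For small $\tau$,
\[
f_r:=u_r+\delta r-\tau g_r
\]
is nondecreasing in $r$, and is a curve of data by convexity. Its resolvent is $u_r+\delta r$. Inequality \eqref{GE} rearranges to
\[
\iint H(du)\,L_u\zeta\leq\iint(\zeta+\delta)\Big[\frac{H(du)-H(d(u-\tau g))}\tau-2\lambda g+N\lambda^2\Big].
\]
Let $\tau\downarrow0$ by monotone convergence. Then let $\delta\downarrow0$, using that $dg(\nabla u)$ is bounded above by an integrable function. We get \eqref{BElambda} integrated in $r$. The same holds on every subinterval and for every $\lambda$, which proves the proposition.
\end{proof}

\subsection{Bochner's inequality implies the resolvent comparison}

\begin{proposition}\label{p3}
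A Hamilton--Jacobi regular spacetime satisfying $BE_p(0,N)$ satisfies the resolvent comparison.
\end{proposition}

\begin{proof}
Since $dg(\nabla u)$ is at most the difference quotient in \eqref{vertical}, inequality \eqref{BElambda} implies \eqref{GE} for every curve of data and every $\tau>0$.

Let $f$ be bounded and causal, and let $h,\tau_0,\tau_1>0$. Let $a$ be the affine function with $a(0)=\sqrt{\tau_0}$ and $a(h)=\sqrt{\tau_1}$. Put
\[
\tau(s)=a(s)^2,\qquad F_s=Q_sf,\qquad u_s=J_{\tau(s)}F_s.
\]
The curve $u_s$ is continuous in $L^2$ on $[0,h]$, and Lipschitz in $L^2$ away from $s=0$.

\textbf{Step 1: A differential inequality.} We claim that
\begin{equation}\label{super}
\partial_su_s+H(du_s)\geq-N(a')^2\qquad\text{a.e.}
\end{equation}
Let $k=k_1-k_2\geq0$, where $k_1,k_2\in C(\overline\Omega)$ are nondecreasing. For $r\in[0,\delta]$, define
\[
F_{s,r}:=F_s+(\delta-r)k_2+rk_1,\qquad U:=J_{\tau(s)}F_{s,r},\qquad g:=\frac{U-F_{s,r}}{\tau(s)},\qquad\zeta:=\partial_rU.
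\]
For each $s>0$, this is a curve of data with $\partial_rF_{s,r}=k$. By (S1) and Lemma \ref{HL},
\[
H(dF_{s,r})\geq H(dF_s)\geq-\partial_sF_s.
\]

From \eqref{W} we get
\[
\int_0^\delta\langle k,U\rangle\,dr=W_{\tau(s)}(F_{s,\delta})-W_{\tau(s)}(F_{s,0}).
\]
Differentiate in $s$. Since $\partial_r\E(U)=-\langle g,\zeta\rangle$ by \eqref{subdiff}, for a.e.\ $s$ we have
\[
\frac d{ds}\int_0^\delta\langle k,U\rangle\,dr=\int_0^\delta\langle\partial_sF_s+\tau'g,\zeta\rangle\,dr.
\]
Add \eqref{GE} with $\lambda=-a'/a$. The terms in $g$ cancel because $\tau'+2\lambda\tau=0$, and $\tau\lambda^2=(a')^2$. Thus
\[
\frac d{ds}\int_0^\delta\langle k,U\rangle\,dr+\int_0^\delta\!\!\int kH(dU)\,d\m\,dr\geq-N(a')^2\delta\int k\,d\m.
\]
Integrate over $[s_1,s_2]\subset(0,h]$, divide by $\delta$ and let $\delta\downarrow0$. By (S4) and Fatou's lemma,
\[
\langle k,u_{s_2}-u_{s_1}\rangle+\int_{s_1}^{s_2}\!\!\int kH(du_s)\,d\m\,ds\geq-N(a')^2(s_2-s_1)\int k\,d\m.
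\]
Differences of continuous nondecreasing functions form an algebra that separates points. By the Stone--Weierstrass theorem, the admissible $k$ are dense among the nonnegative functions in $C(\overline\Omega)$. This proves \eqref{super}.

\textbf{Step 2: Conclusion.} Since $H\leq0$ and $N(a')^2h=\kappa$, inequality \eqref{super} gives $J_{\tau_0}f\leq J_{\tau_1}Q_hf+\kappa$. Let one of $\tau_0,\tau_1$ tend to zero and use $f\leq Q_hf\leq f+\bar c_h$ a.e. We obtain
\[
\|J_\tau f-f\|_\infty\leq\bar c_h+N\tau/h,
\]
so $J_\tau$ preserves bounded causal functions.

If $g=(J_\tau F-F)/\tau$, then $J_\tau F=J_{\tilde\tau}(F+(\tau-\tilde\tau)g)$, so $\|J_\tau F-J_{\tilde\tau}F\|_\infty\leq|\tau-\tilde\tau|\,\|g\|_\infty$. It follows that $u_s$ is Lipschitz for the sup norm on each interval $[s_0,h]$ with $s_0>0$. Hence $u_s+N(a')^2s$ is a supersolution there. Apply (R2) and let $s_0\downarrow0$ to get
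\[
J_{\tau_0}f\prec_hJ_{\tau_1}Q_hf+\kappa.
\]
This gives \eqref{RC} by monotonicity. The cases $\tau_i=0$ follow by taking limits.
\end{proof}

\subsection{The heat flow comparison implies $TCD^e_q(0,N)$}

Throughout this subsection we assume condition (c) of Theorem \ref{main}, which is invariant under causal reversal. It gives
\begin{equation}\label{comm}
Q_hP_{t_0}f\leq P_{t_1}Q_hf+\frac Nh\big(\sqrt{t_1}-\sqrt{t_0}\big)^2.
\end{equation}
Taking $t_1=0$ here and in the causal reversal shows that $P_t$ preserves bounded causal functions. If $f$ is also steep, then \eqref{steep} and an optimization in $h$ give
\begin{equation}\label{holder}
\|P_{t_1}f-P_{t_0}f\|_\infty\leq C\big|\sqrt{t_1}-\sqrt{t_0}\big|.
\end{equation}
For $y>0$, put $\Lambda(y):=N(\log y+1/y-1)$.

\begin{lemma}[Exponential estimate]\label{exp}
Let $u,v$ be bounded and causal, with $u$ steep. For all $\eps,S,y>0$,
\[
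\log\int\exp\Big(\frac{Q_SP_{\eps S/y}u-Q_Sv}\eps\Big)\,d\m\leq\log\int\exp\Big(\frac{u-v}\eps\Big)\,d\m+\Lambda(y).
\]
\end{lemma}

\begin{proof}
Let $Y=Q_sP_ru$ and $V=Q_sv$, and define
\[
F(s,r):=\int e^{(Y-V)/\eps}\,d\m,\qquad I(s,r):=\int e^{(Y-V)/\eps}\big[H(dY)-H(dV)\big]\,d\m.
\]
By Lemma \ref{HL}, (R1) and \eqref{holder}, $F$ is locally Lipschitz on $(0,\infty)^2$. It extends continuously to $[0,\infty)^2$ with $Q_0$ the identity. By (R1), for every $r$ and a.e.\ $s$,
\begin{equation}\label{ds}
\partial_sF=-I/\eps.
\end{equation}

Next fix $(s,r)$. The function $Y$ is steep, so it has finite energy. By Lemma \ref{kato}, for a.e.\ $t$,
\[
\frac d{dt}\int e^{(P_tY-V)/\eps}\,d\m\leq\frac1{\eps^2}\int e^{(P_tY-V)/\eps}\big[H(dP_tY)-H(dV)\big]\,d\m.
\]
By (S4), the upper limit of the right side as $t\downarrow0$ is at most $I/\eps^2$. For any $b>0$, inequality \eqref{comm} gives
\[
Q_sP_{r+\eta}u\leq P_{\eta/b^2}Y+\frac{N\eta}s\Big(\frac1b-1\Big)^2.
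\]
Letting $\eta\downarrow0$, we find that wherever $\partial_rF$ exists,
\[
\eps b^2\,\partial_rF\leq\frac I\eps+\frac{N(1-b)^2}sF.
\]
Adding \eqref{ds} cancels $I$. Thus, for a.e.\ $(s,r)$ and all $b>0$,
\[
\partial_s\log F+\eps b^2\,\partial_r\log F\leq\frac{N(1-b)^2}s.
\]

Choose $b(s)=(1+(y-1)s/S)^{-1}$. Then
\[
\int_0^Sb^2\,ds=\frac Sy,\qquad\int_0^S\frac{N(1-b)^2}s\,ds=\Lambda(y).
\]
By Fubini's theorem, for a.e.\ $r_0>0$ we may integrate the differential inequality along $r=r_0+\eps\int_0^sb^2$. This gives $\log F(S,r_0+\eps S/y)\leq\log F(0,r_0)+\Lambda(y)$. Let $r_0\downarrow0$.
\end{proof}

\begin{proposition}[Midpoints]\label{mid}
Let $\mu_0,\mu_1$ be compactly supported probability measures of finite entropy that admit a causal coupling. Then there is a probability measure $\nu$ on $J^+(\spt\mu_0)\cap J^-(\spt\mu_1)$ with
\begin{equation}\label{midpoint}
\mathcal C_{1/2}(\mu_0,\nu)+\mathcal C_{1/2}(\nu,\mu_1)=\mathcal C_1(\mu_0,\mu_1)
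\end{equation}
and $U_N(\nu)\geq\bar U:=\frac12\big(U_N(\mu_0)+U_N(\mu_1)\big)$.
\end{proposition}

\begin{proof}
Choose a domain $\Omega$ containing both supports. By \eqref{triangle} and gluing, the left side of \eqref{midpoint} never exceeds the right side. The set $\mathcal M$ of measures on $\overline\Omega$ satisfying \eqref{midpoint} is therefore convex and weakly compact. Its elements are supported in the stated set.

The entropy is the supremum of $\int\chi\,d\nu-\log\int e^\chi\,d\m$ over $\chi\in C(\overline\Omega)$. By the minimax theorem, it suffices to find, for each such $\chi$, a measure $\nu\in\mathcal M$ with
\begin{equation}\label{goal}
\int\chi\,d\nu\leq T:=-N\log\bar U+\log\int e^\chi\,d\m.
\end{equation}

\textbf{Step 1: Intermediate potentials.} Fix $\eps>0$ and consider the upper semicontinuous cost
\[
c^\chi(x,y):=\max_{z\in\overline\Omega}\big[c_{1/2}(x,z)+c_{1/2}(z,y)-\eps\chi(z)\big].
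\]
Let $\varphi_0,\varphi_1\in C(\overline\Omega)$ satisfy $\varphi_1(y)-\varphi_0(x)\geq c^\chi(x,y)$. For $z\in\Omega$, put
\[
\varphi^-(z):=\max_{x\in\overline\Omega}\big[\varphi_0(x)+c_{1/2}(x,z)\big],\qquad\varphi^+(z):=\min_{y\in\overline\Omega}\big[\varphi_1(y)-c_{1/2}(z,y)\big].
\]
These functions are bounded and causal, and they are steep as in Lemma \ref{HL}. They satisfy
\[
\varphi^--\varphi^+\leq\eps\chi,\qquad Q_{1/2}\varphi^+\leq\varphi_1,\qquad Q^-_{1/2}\varphi^-\geq\varphi_0.
\]

\textbf{Step 2: One function in both time directions.} Let $y_i=U_N(\mu_i)/\bar U$ and $\eps_i=\eps y_i/2$, so that $y_0+y_1=2$. Define
\[
u:=\tfrac12\big(y_1\varphi^-+y_0\varphi^+\big),\qquad w:=P_{\eps/4}u.
\]
Then $u-\varphi^+\leq\eps_1\chi$ and $\varphi^--u\leq\eps_0\chi$.

Apply Lemma \ref{exp} with $S=1/2$, $v=\varphi^+$ and parameters $(\eps_1,y_1)$. Apply its causal reversal with $v=\varphi^-$ and parameters $(\eps_0,y_0)$. In both cases the heat flow runs for the time $\eps_iS/y_i=\eps/4$. By Gibbs' inequality,
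\begin{align*}
\int\big(Q_{1/2}w-\varphi_1\big)\,d\mu_1&\leq\eps_1\Big[\Ent(\mu_1)+\Lambda(y_1)+\log\int e^\chi\,d\m\Big],\\
\int\big(\varphi_0-Q^-_{1/2}w\big)\,d\mu_0&\leq\eps_0\Big[\Ent(\mu_0)+\Lambda(y_0)+\log\int e^\chi\,d\m\Big].
\end{align*}
We have $\Ent(\mu_i)+N\log y_i=-N\log\bar U$ and $\sum_iy_i(1/y_i-1)=0$. So the right sides add up to $\eps T$.

If $x\ll y$ in $\Omega$, evaluating $w$ at the midpoint of a geodesic gives
\[
Q_{1/2}w(y)-Q^-_{1/2}w(x)\geq c_1(x,y).
\]
For null related $x\leq y$, the same holds outside a null set, since $Q^-_{1/2}w\leq w\leq Q_{1/2}w$ a.e.\ by (R1). Integrating against an optimal coupling, we conclude that
\[
\int\varphi_1\,d\mu_1-\int\varphi_0\,d\mu_0\geq\mathcal C_1(\mu_0,\mu_1)-\eps T.
\]

\textbf{Step 3: Duality.} The pair $(\varphi_0,\varphi_1)$ was arbitrary. Kantorovich duality for $c^\chi$ and a measurable selection of the maximizer $z$ give a measure $\nu_\eps$ with
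\[
\mathcal C_{1/2}(\mu_0,\nu_\eps)+\mathcal C_{1/2}(\nu_\eps,\mu_1)-\eps\int\chi\,d\nu_\eps\geq\mathcal C_1(\mu_0,\mu_1)-\eps T.
\]
In particular $\int\chi\,d\nu_\eps\leq T$. Any weak limit point of $\nu_\eps$ as $\eps\downarrow0$ lies in $\mathcal M$ and satisfies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{regular} and Proposition \ref{p2} show that (a) implies (b).

If (b) holds, Proposition \ref{p3} gives \eqref{RC}. Apply it $n$ times with $\tau_i=t_i/n$. The total error is $N(\sqrt{t_1}-\sqrt{t_0})^2/h$, and letting $n\to\infty$ gives (c).

Assume (c), and let $(\mu_0,\mu_1)$ be strongly timelike $q$-dualisable with finite entropy. Iterating Proposition \ref{mid} gives measures $\mu_t$ for dyadic $t$. They are supported in one compact set and satisfy \eqref{tcd}, and for every $n$,
\[
\sum_{j=0}^{2^n-1}\mathcal C_{2^{-n}}\big(\mu_{j2^{-n}},\mu_{(j+1)2^{-n}}\big)=\mathcal C_1(\mu_0,\mu_1).
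\]
Glue optimal couplings of consecutive measures to get a random chain $(x_t)$. Equality must hold almost surely in \eqref{triangle}. So $(x_0,x_1)$ is optimally coupled, and strict concavity gives $\ell(x_s,x_t)=(t-s)\ell(x_0,x_1)$.

These properties pass to a weak limit as $n\to\infty$, which is a random chain indexed by all dyadic times. Its endpoints are optimally coupled, hence almost surely timelike related. By compactness and continuity of $\ell_+$, each chain extends to a timelike geodesic. This is an optimal dynamical plan. Inequality \eqref{tcd} extends to all $t$ by upper semicontinuity of $U_N$, so (a) holds.
\end{proof}

\begin{remark}\label{full}
Proposition \ref{mid} applies to every causally coupled pair. Iterating it and taking weak limit points at non-dyadic times gives \eqref{tcd} along a curve with $\mathcal C_{t-s}(\mu_s,\mu_t)=(t-s)\mathcal C_1(\mu_0,\mu_1)$. Theorem \ref{main} is therefore unchanged if (a) asks for such a curve for all timelike $q$-dualisable pairs as well.
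\end{remark}

\section{Applications}

We first record a Lorentzian version of the gradient estimate of Bakry--Ledoux \cite{BL}. Steepness plays the role of a Lipschitz bound.

\begin{corollary}[Gradient estimate]\label{BLest}
Assume $TCD^e_q(0,N)$, and let $f$ be a bounded $\alpha$-steep function on a domain. Then $P_tf$ is $\alpha$-steep for every $t\geq0$, and for a.e.\ $t>0$,
\[
\frac{|dP_tf|^p}{|p|}+\frac tN\big(\partial_tP_tf\big)^2\leq\frac{\alpha^p}{|p|}\qquad\m\text{-a.e.}
\]
\end{corollary}

\begin{proof}
By \eqref{steep} and Theorem \ref{main}(c), for $b\in\R$ and small $h>0$,
\[
Q_hP_tf\leq P_{(\sqrt t+bh)^2}f+h\big(\alpha^p/|p|+Nb^2\big).
\]
For $b=0$ this holds for every $h$, and \eqref{steep} shows that $P_tf$ is $\alpha$-steep. For general $b$, subtract $P_tf$, divide by $h$ and use \eqref{lower}. At a time where the flow is differentiable, we get
\[
-H(dP_tf)\leq2b\sqrt t\,\partial_tP_tf+Nb^2+\alpha^p/|p|\qquad\m\text{-a.e.}
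\]
Minimize pointwise over rational $b$.
\end{proof}

By McCann's theorem \cite{Mc20}, Theorem \ref{main} and Corollary \ref{BLest} apply to every smooth globally hyperbolic spacetime of dimension at most $N$ obeying the strong energy condition.

Finally, on timelike $q$-essentially nonbranching spacetimes, Braun \cite{BrR} showed that $TCD^e_q(0,N)$ is equivalent to the condition $TCD_q(0,N)$ defined by the R\'enyi entropy, which is the one used in \cite{Ak}. This gives the following.

\begin{corollary}
A timelike $q$-essentially nonbranching spacetime satisfies $TCD_q(0,N)$ if and only if it is Hamilton--Jacobi regular and satisfies $BE_p(0,N)$.
\end{corollary}

\end{document}
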